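\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\EE}{\mathbb{E}}

\title{Choosability of sparse triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Tarsi proved that bipartite graphs of maximum average degree at most $2d$ are
$(d+1)$-choosable. We show that triangle-free graphs of maximum average degree at most $2d$ are
$(d+O(\log^2 d))$-choosable, even in the sense of correspondence coloring. Consequently, a triangle-free
graph that is critical for lists of size $k$ has at least $k-O(\log^2k)$ edges per vertex. This is best possible up to the
polylogarithmic term, and strengthens the bound $k-o(k)$ of Kostochka and Stiebitz. For graphs of large girth and every
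$k\ge3$, we also find the exact density up to which almost all vertices can be colored from every correspondence assignment with lists of size $k$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges, and logarithms are binary. For $X\subseteq V(G)$,
let $e(X)$ be the number of edges with both ends in $X$. The {\em maximum average degree} $\mad(G)$ is the maximum of
$2e(X)/|X|$ over nonempty sets $X$. A graph is {\em $k$-choosable} if, whenever each vertex is given a list of $k$ colors,
it has a proper coloring from these lists.

We work with a more general notion, due to Dvo\v{r}\'ak and Postle~\cite{DP}. A {\em correspondence assignment} consists of
pairwise disjoint {\em lists} $L(v)$, $v\in V(G)$, and of a matching between $L(u)$ and $L(v)$ for each edge $uv$.
Two matched colors {\em conflict}. An {\em $L$-coloring} selects one color from each list so that no two selected colors conflict.
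List coloring is the special case in which we give each vertex its own copy of its list and match the copies of the same color.

Thomassen~\cite{Tho} proved that planar graphs of girth at least five are $3$-choosable. Dvo\v{r}\'ak and
Kawarabayashi~\cite{DK} strengthened this theorem and deduced that the corresponding critical plane graphs have size linear in the length
of the precolored face. Postle~\cite{Pos} extended their bound to all surfaces. These proofs depend on the embedding.
For ordinary coloring, however, the work of Kostochka and Yancey~\cite{KY} shows that the 3-colorability of planar graphs of girth five
follows just from the bound on the number of edges given by Euler's formula (see also~\cite{LP}). This points to a general question:
{\em how dense must a graph without short cycles be, if it is not $k$-choosable?}

A graph with $\mad(G)\le 2d$ is $(2d+1)$-choosable by the greedy algorithm, and complete graphs need that many colors.
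Without odd cycles, about half of the colors are enough.

\begin{theorem}[Alon and Tarsi~\cite{AT}]\label{thm-at}
For every integer $d\ge 1$, each bipartite graph $G$ with $\mad(G)\le 2d$ is $(d+1)$-choosable.
\end{theorem}

No assumption on the girth can give a better bound than this.

\begin{theorem}[Kostochka and Ne\v{s}et\v{r}il~\cite{KN}; see also \cite{AKRWZ}]\label{thm-lower}
For every integer $d\ge 1$, there are graphs $G$ of arbitrarily large girth with $\mad(G)\le 2d$ that are not $(d+1)$-colorable.
\end{theorem}

In the other direction, Kostochka and Stiebitz~\cite{KS} used the theorem of Johansson~\cite{Joh} to prove that triangle-free graphs with
$\mad(G)\le 2d$ have chromatic number at most $d+o(d)$. To our knowledge, not even an error term of the form $O(d^{1-c})$ with $c>0$ was known.
Our main result is that Theorem~\ref{thm-at} holds for all triangle-free graphs up to a polylogarithmic term.

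\begin{theorem}\label{thm-mainsim}
There is a constant $C$ with the following property. Let $d\ge2$ be an integer and let $G$ be a triangle-free graph with $\mad(G)\le 2d$.
Then $G$ is $L$-colorable for every correspondence assignment $L$ with lists of size at least $d+C\log^2d$.
\end{theorem}

The maximum degree and the number of vertices of $G$ are unrestricted. Theorem~\ref{thm-mainsim} is proved in Section~\ref{sec-proof}.

Our application concerns critical graphs, which we define as in~\cite{DK}. Let $S$ be a subgraph of $G$, and let lists be given to the vertices
outside $S$. We call $G$ {\em $S$-critical} if for each proper subgraph $G'$ of $G$ that contains $S$, some coloring of $S$ extends to
$G'$ but not to $G$. When $S$ is empty, these are the minimal graphs that cannot be colored from the lists. In Section~\ref{sec-crit} we prove the following.

\begin{theorem}\label{thm-crit}
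There is a constant $C$ such that if $k\ge2$ and $G$ is a triangle-free graph that is $S$-critical with respect to lists of size $k$, then
$$|E(G)|-|E(S)|\ge (k-C\log^2k)\,(|V(G)|-|V(S)|).$$
\end{theorem}

By Theorem~\ref{thm-lower}, the coefficient cannot exceed $k-1$, even when $S$ is empty, all lists are equal and the girth is large.
For results on the density of critical graphs that may contain larger cliques, see~\cite{KY,KP,Bra}.
Theorem~\ref{thm-crit} gives a linear bound on the size of critical graphs in the manner of~\cite{DK}, with sparsity in the place of planarity (Corollary~\ref{cor-lin}).

The constant $C$ is large, so these results say nothing about three colors. In Section~\ref{sec-girth} we show that the error term
disappears for every $k\ge3$, if the girth is large and a small fraction of the vertices may remain uncolored.

\begin{theorem}\label{thm-girth}
Let $k\ge3$ be an integer and let $\varepsilon>0$.
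\begin{itemize}
\item[(a)] For every $\delta>0$ there exists $g$ as follows. If $G$ has girth at least $g$, $\mad(G)\le 2(k-1)-\varepsilon$, and
$L$ is a correspondence assignment with lists of size $k$, then $G$ can be made $L$-colorable by deleting at most $\delta|V(G)|$ vertices.
\item[(b)] There exists $\delta>0$ such that this conclusion fails for some graphs $G$ of arbitrarily large girth with $\mad(G)\le 2(k-1)+\varepsilon$.
\end{itemize}
\end{theorem}

For three colors the threshold is therefore $4$, while planar graphs of girth five have maximum average degree less than $10/3$.
Almost-colorings with three colors were previously studied for $4$-regular trees, see Thornton~\cite{Thor}.

Several of our tools come from earlier work. Minimizing a potential over sets of vertices is the method of~\cite{KY}.
Color weights that are preserved in expectation, and the way triangle-freeness controls their products, are due to Johansson~\cite{Joh}.
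Triangle-free graphs were colored along a degeneracy ordering by Martinsson~\cite{Mar} and by Brada\v{c} et al.~\cite{BFSSZ};
the former bound is for fractional coloring and the latter depends on the number of vertices.
The main new step is Lemma~\ref{lemma-struct}. At an additive cost of one color, it reduces the problem to a graph of bounded degree with only
logarithmically many layers.

\section{Proof of Theorem~\ref{thm-mainsim}}\label{sec-proof}

We prove a more general statement, in which the lists may have different sizes.

\begin{theorem}\label{thm-main}
There is a constant $C_0$ with the following property. Let $k\ge2$ be an integer, let $G$ be a triangle-free graph, and let $L$ be a correspondence
assignment with lists of size at most $k$. If
$$e(X)\le\sum_{v\in X}\bigl(|L(v)|-C_0\log^2k\bigr)\qquad\text{for all }X\subseteq V(G),$$
then $G$ is $L$-colorable.
\end{theorem}

To obtain Theorem~\ref{thm-mainsim}, shorten all lists to size $k=\lceil d+C\log^2d\rceil$. We have $k\le(2C+2)d$, and thus
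$\log k\le(1+\log(2C+2))\log d$. If $C$ is large enough in terms of $C_0$, this gives $k-C_0\log^2k\ge d$, and Theorem~\ref{thm-main} applies.

The proof of Theorem~\ref{thm-main} finds a set $W$ such that every coloring of $G-W$ extends to $W$. The first lemma constructs $W$.
One should think of $f(v)$ as the size of the list of $v$, and of $g(v)$ as the number of colors that are certain to remain after $G-W$ is colored.

\begin{lemma}\label{lemma-struct}
Let $k\ge2$ be an integer, let $s\ge2$, and let $r=\lceil\log(4k^2)\rceil$. Let $G$ be a nonempty graph and let $f:V(G)\to\{1,\ldots,k\}$ satisfy
$e(X)\le\sum_{v\in X}(f(v)-s)$ for all $X\subseteq V(G)$. Then there exist a nonempty set $W\subseteq V(G)$ and a function
$h:W\to\{0,\ldots,r-1\}$ such that, writing $g(v)=f(v)-|N(v)\setminus W|$, each vertex $v\in W$ satisfies the following:
\begin{itemize}
\item $g(v)\ge s-1$,
\item $v$ has degree at most $8k^2$, and
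\item $v$ has at most $4g(v)$ neighbors $u\in W$ with $h(u)\ge h(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $n=|V(G)|$ and $\rho(X)=\sum_{v\in X}(f(v)-s+1)-e(X)$. By the assumption, $\rho(X)\ge|X|$ for all $X$.
A set $S\subseteq V(G)$ is {\em closed} if $\rho(X)\ge\rho(S)$ for all $X\supseteq S$. For example, the empty set is closed.
For $v\notin S$, let $g_S(v)=f(v)-|N(v)\cap S|$. If $S$ is closed and $Y$ is disjoint from $S$, then
$$0\le\rho(S\cup Y)-\rho(S)=\sum_{v\in Y}(g_S(v)-s+1)-e(Y).$$
In particular,
\begin{equation}\label{eq-closed}
g_S(v)\ge s-1\ge1\ \text{ for }v\notin S,\qquad\text{and}\qquad e(Y)\le\sum_{v\in Y}g_S(v).
\end{equation}
To {\em absorb} a vertex $v\notin S$ means to replace $S$ by a set that minimizes $\rho$ among all supersets of $S\cup\{v\}$.
The new set is closed, and $\rho(S)$ increases by at most $k$.

Start with $S=\emptyset$ and with {\em height} $h(v)=0$ for all $v$. As long as possible, apply one of the following operations to a vertex $v\notin S$.
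\begin{itemize}
\item If $v$ has degree more than $8k^2$ or $h(v)=r$, absorb $v$.
\item If $h(v)<r$ and $v$ has more than $4g_S(v)$ neighbors $u\notin S$ with $h(u)\ge h(v)$, increase $h(v)$ by one.
\end{itemize}
The process terminates, since $S$ and the heights only grow. At the end, $W=V(G)\setminus S$ has the three required properties.
It remains to show that $W\ne\emptyset$.

Fix $i\in\{0,\ldots,r\}$. At each moment, let $U_i$ be the set of vertices outside $S$ whose height is at least $i$.
A vertex enters $U_i$ at most once, and all vertices enter $U_0$ at the start. Let $A_i$ be the sum, over all vertices $v$ that enter $U_i$, of the
value of $g_S(v)$ at the moment of entry. Let $E_i$ be the set of edges that at some moment have both ends in $U_i$. We claim that
\begin{equation}\label{eq-edges}
|E_i|\le A_i.
\end{equation}
Say that an edge with both ends in $U_i$ becomes {\em lost} when one of its ends leaves $U_i$. Let $Q$ be the number of edges lost so far plus
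$\sum_{v\in U_i}g_S(v)$. When a vertex $v$ enters $U_i$, the value of $Q$ increases by $g_S(v)$.
Consider an absorption, and let $Z$ be the set of vertices that leave $U_i$ during it. The terms $g_S(v)$ with $v\in Z$ disappear from $Q$,
and by (\ref{eq-closed}) their sum is at least the number of edges lost inside $Z$. Every other edge lost in this step joins $Z$ to a vertex $u$ that stays in $U_i$,
and it decreases $g_S(u)$ by one. Hence absorptions do not increase $Q$, and $Q\le A_i$ at the end. By (\ref{eq-closed}) applied to the final set $U_i$,
we also have $|E_i|\le Q$ at the end. This proves (\ref{eq-edges}).

When $v$ enters $U_{i+1}$, it is incident with more than $4g_S(v)$ edges of $E_i$. Thus $4A_{i+1}\le2|E_i|\le2A_i$.
Since $A_0\le kn$, we get $A_r\le kn/2^r\le n/(4k)$. Each vertex that reaches height $r$ contributes at least $1$ to $A_r$, so there are at most $n/(4k)$ such vertices.
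As $G$ has at most $kn$ edges, at most $n/(4k)$ vertices have degree more than $8k^2$.
Therefore, there are at most $n/(2k)$ absorptions, and the final set $S$ satisfies $|S|\le\rho(S)\le n/2$.
\end{proof}

To color $W$, we need two results from probability. The first is the Local Lemma~\cite{EL}: if each of finitely many events has probability at most $p$
and is mutually independent of all but at most $m\ge1$ of the others, and $4pm\le1$, then with positive probability none of them occurs.
The second is a concentration inequality. Suppose that each vertex of some set independently picks a random color from its list.
A {\em coverage variable} is a sum $X=\sum_j a_jI_j$, where $a_j\ge0$ and $I_j$ is the indicator of the event that at least one color of a fixed set $Q_j$ is picked.
Its {\em step} is the maximum of $\sum_{j:\,c\in Q_j}a_j$ over all colors $c$.

\begin{lemma}\label{lemma-conc}
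If $X$ is a coverage variable with step at most $\beta>0$, then for every $\theta>0$,
$$\Pr\bigl(|X-\EE X|\ge\theta\bigr)\le2\exp\left(-\frac{\theta^2}{2\beta(\EE X+\theta)}\right).$$
\end{lemma}
\begin{proof}
Let $X_x$ be the value of $X$ when the pick of the vertex $x$ is ignored. Then $0\le X-X_x\le\beta$. Also $\sum_x(X-X_x)\le X$, because
$a_j$ contributes to $X-X_x$ only if $x$ is the unique vertex that picks a color of $Q_j$. Thus $Z=X/\beta$ is a self-bounding function of independent variables.
Boucheron, Lugosi and Massart~\cite{BLM} proved that every such function satisfies
$\Pr(Z\ge\EE Z+t)\le\exp(-t^2/(2\EE Z+2t/3))$ and $\Pr(Z\le\EE Z-t)\le\exp(-t^2/(2\EE Z))$ for $t>0$. Take $t=\theta/\beta$.
\end{proof}

\begin{lemma}\label{lemma-layers}
There is a constant $C_1\ge1$ with the following property. Let $G$ be a triangle-free graph of maximum degree at most $D$, where $D\ge2$, and let
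$V_1,\ldots,V_r$ be a partition of $V(G)$ into possibly empty sets. Let $L$ be a correspondence assignment and let $g(v)=|L(v)|$.
Suppose that for each $i$, every vertex $v\in V_i$ satisfies $g(v)\ge C_1r\log D$ and has at most $4g(v)$ neighbors in $V_1\cup\ldots\cup V_i$.
Then $G$ is $L$-colorable.
\end{lemma}
\begin{proof}
Let $B=\lceil\exp(64)\rceil$ and $M=4800B^2$. The constant $C_1$ is chosen large in terms of $B$ and $M$. Let $\gamma=C_1r\log D$; in particular, $\gamma\ge4B$.

Split each set $V_i$ into $M$ parts so that the number of edges inside the parts is minimum. Moving a vertex to another part does not decrease this number,
so each vertex $v$ has at most $4g(v)/M$ neighbors in its own part. List the parts as $U_1,\ldots,U_T$, where $T=Mr$, starting with the parts of $V_1$, then those of $V_2$, and so on.
For $v\in U_j$, let $N^-(v)$ be the set of neighbors of $v$ in $U_1\cup\ldots\cup U_{j-1}$, so that $|N^-(v)|\le4g(v)$.
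Let $b_t(v)=|N^-(v)\cap U_t|$, and define
$$\sigma_t(v)=\frac{b_t(v)}{g(v)}+\frac1{g(v)}\sum_{u\in N^-(v)}\frac{b_t(u)}{g(u)},\qquad\theta_t(v)=\frac{\sigma_t(v)+1/T}{300}.$$
We have $\sum_t\sigma_t(v)\le4+16$, and hence $3\sum_t\theta_t(v)<1/4$.

We color $U_t$ in round $t$, for $t=1,\ldots,T$. Each color $c$ carries a {\em weight} $p(c)\ge0$, which is initially $1/g(v)$ for $c\in L(v)$.
The weights in the list of a vertex do not change after the vertex is colored.
If $c\in L(w)$ and $u$ is a neighbor of $w$, then $c^u$ denotes the color of $L(u)$ that conflicts with $c$. When there is no such color, the weight of $c^u$ and all
similar quantities are understood to be zero. For $c\in L(w)$, let
$$z(c)=\sum_{u\in N^-(w)}p(c^u),\qquad\text{and let}\qquad\Phi(w)=\sum_{c\in L(w)}p(c)\Bigl(1-\frac{z(c)}{16}\Bigr).$$
Note that lowering a weight outside $L(w)$ does not decrease $\Phi(w)$.
We ensure that after round $t$, the set $U_1\cup\ldots\cup U_t$ is colored without conflicts, and each uncolored vertex $w$ satisfies the following.
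\begin{itemize}
\item[(i)] No color of $L(w)$ of positive weight conflicts with the color of a colored vertex.
\item[(ii)] For each $c\in L(w)$, we have $p(c)\le\frac1{g(w)}\exp\bigl(4\sum_u p(c^u)\bigr)$, where the sum is over the colored vertices $u\in N^-(w)$.
\item[(iii)] $\Phi(w)\ge3/4-3\sum_{j\le t}\theta_j(w)$, and in particular $\Phi(w)\ge1/2$.
\end{itemize}
These conditions hold for $t=0$, since initially $\sum_{c\in L(w)}p(c)z(c)\le|N^-(w)|/g(w)\le4$.
Suppose that they hold after round $t-1$. We call the vertices of $U_{t+1}\cup\ldots\cup U_T$ {\em waiting}. Round $t$ has three steps.

\medskip\noindent{\em Cleaning.} While some color $c$ of an uncolored vertex has $p(c)>0$ and $z(c)>16$, set $p(c)=0$.
This decreases no value of $\Phi$, and it preserves (i) and (ii). From now on, $p$, $z$ and $\Phi$ refer to the state after cleaning.
Every color $c\in L(w)$ of positive weight at an uncolored vertex $w$ has $z(c)\le16$, and so $p(c)\le B/g(w)$ by (ii).
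The same bound on $p(c)$ holds at the colored vertices, as it held after the cleaning in their rounds.

\medskip\noindent{\em Sampling.} For $x\in U_t$, the total weight of $L(x)$ is at least $\Phi(x)\ge1/2$. Independently for each $x\in U_t$, pick a color
from $L(x)$ with probability proportional to its weight. The probability $q(c)$ of picking $c\in L(x)$ satisfies
$$q(c)\le2p(c)\le2B/g(x)\le1/2.$$
A color of a waiting vertex is {\em hit} if it conflicts with a picked color. For a waiting vertex $w$ and $c\in L(w)$, let
$$a(c)=p(c)\prod_{x\in N(w)\cap U_t}\frac1{1-q(c^x)}.$$
The new weight $p'(c)$ is $0$ if $c$ is hit, and $a(c)$ otherwise. The colors of the other vertices are never hit, and for them we let $p'(c)=a(c)=p(c)$.
Since $1/(1-q)\le\exp(2q)$ for $0\le q\le1/2$, a color $c$ of a waiting vertex $w$ satisfies
\begin{equation}\label{eq-growth}
a(c)\le p(c)\exp\Bigl(4\sum_{x\in N(w)\cap U_t}p(c^x)\Bigr).
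\end{equation}
Together with (ii) and the bound on $z(c)$, this shows that for every vertex $v$ and every $c\in L(v)$,
\begin{equation}\label{eq-cap}
a(c)\le B/g(v)\qquad\text{and}\qquad a(c)\le Bp(c).
\end{equation}

Fix a waiting vertex $w$, write $\sigma=\sigma_t(w)$ and $\theta=\theta_t(w)$, and let $\Phi'(w)$ be the value of $\Phi(w)$ for the weights $p'$.
Clearly $\EE p'(c)=p(c)$ for every color $c$. If $c\in L(w)$ and $u\in N^-(w)$, then $p'(c)$ and $p'(c^u)$ are independent: either
$u$ is not waiting and $p'(c^u)$ is constant, or they depend on the picks in $N(w)$ and in $N(u)$, and these sets are disjoint since $G$ is triangle-free.
Hence $\EE\Phi'(w)=\Phi(w)$. Let
\begin{align*}
X_1&=\sum_{c\in L(w)}a(c)\,\mathbf 1[c\text{ is hit}],\\
X_2&=\sum_{c\in L(w)}\ \sum_{u\in N^-(w)}a(c)a(c^u)\,\mathbf 1[c\text{ or }c^u\text{ is hit}].
\end{align*}
Then $\Phi'(w)$ differs from $X_2/16-X_1$ by a constant, and so
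\begin{equation}\label{eq-phi}
\Phi'(w)\ge\Phi(w)-|X_1-\EE X_1|-|X_2-\EE X_2|.
\end{equation}

Both $X_1$ and $X_2$ are coverage variables. A picked color hits at most one color in each list. It therefore triggers at most one term of $X_1$, whose coefficient is at most $B/\gamma$.
It triggers at most $2|N^-(w)|\le8g(w)$ terms of $X_2$, each with coefficient at most $B^2/(g(w)\gamma)$. Thus both variables have step at most $8B^2/\gamma$.

At most $b_t(v)$ colors of a vertex $v$ are hit, and so $X_1\le Bb_t(w)/g(w)$. If $c\in L(w)$ and $a(c)>0$, then
$\sum_{u\in N^-(w)}a(c^u)\le Bz(c)\le16B$ by (\ref{eq-cap}). Counting separately the terms where $c$ is hit and those where $c^u$ is hit, we obtain
$$X_2\le b_t(w)\cdot\frac B{g(w)}\cdot16B+\sum_{u\in N^-(w)}b_t(u)\cdot\frac B{g(w)}\cdot\frac B{g(u)}.$$
Hence $X_1,X_2\le16B^2\sigma\le4800B^2\theta$. Since $\theta\ge1/(300T)$, Lemma~\ref{lemma-conc} gives an absolute constant $\eta>0$ such that
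\begin{equation}\label{eq-dev}
\Pr\bigl(|X_j-\EE X_j|\ge\theta\bigr)\le2\exp(-\eta\gamma/T)\qquad\text{for }j\in\{1,2\}.
\end{equation}

A vertex $x\in U_t$ is {\em clashing} if its pick conflicts with the pick of another vertex of $U_t$. Let $X_3$ be $B/g(w)$ times the number of clashing neighbors of $w$.
Condition on all picks outside $N(w)$. As $N(w)$ is an independent set, each vertex $x\in N(w)\cap U_t$ is clashing exactly when its pick belongs to a fixed set of at most $4g(x)/M$ colors,
which happens with probability at most $8B/M$. Thus $X_3$ is now a coverage variable with step at most $B/\gamma$ and expectation at most $8B^2\sigma/M\le\theta/2$.
By Lemma~\ref{lemma-conc}, after decreasing $\eta$ if necessary,
\begin{equation}\label{eq-clash}
\Pr(X_3\ge\theta)\le2\exp(-\eta\gamma/T).
\end{equation}

Call $w$ {\em unlucky} if one of the three events in (\ref{eq-dev}) and (\ref{eq-clash}) occurs. This has probability at most $6\exp(-\eta C_1\log D/M)$,
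and it depends only on the picks at distance at most two from $w$. At most $2D^4$ other vertices are at distance at most four from $w$.
If $C_1$ is large enough, the Local Lemma shows that the picks can be made so that no waiting vertex is unlucky. Fix such picks.

\medskip\noindent{\em Repair.} Give each vertex of $U_t$ its picked color. Then recolor the clashing vertices one by one, each by a color of positive weight
that conflicts with no current color of a neighbor in $U_t$. This is possible: the list of $x\in U_t$ has total weight at least $1/2$, so it contains at least
$g(x)/(2B)>4g(x)/M$ colors of positive weight. By (i), the resulting coloring of $U_1\cup\ldots\cup U_t$ has no conflicts.

Finally, adopt the weights $p'$, and then set to zero the weight of every color of a waiting vertex that conflicts with the new color of a clashing vertex.
Now (i) holds, and (ii) follows from (\ref{eq-growth}). For a waiting vertex $w$, each clashing neighbor cancels at most one weight in $L(w)$, and this
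decreases $\Phi'(w)$ by at most $B/g(w)$. The total decrease is at most $X_3<\theta_t(w)$. By (\ref{eq-phi}), the whole round decreases $\Phi(w)$ by at most $3\theta_t(w)$, so (iii) holds.

\medskip After round $T$, we have an $L$-coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $C_0=25C_1+1$ and $s=C_0\log^2k$. We use induction on $|V(G)|$, and we may assume that $G$ is nonempty.
Let $W$, $h$, $g$ and $r$ be given by Lemma~\ref{lemma-struct} with $f(v)=|L(v)|$. The graph $G-W$ satisfies the assumptions of the theorem, so it has an $L$-coloring.
Remove from the lists of the vertices of $W$ all colors that conflict with this coloring. Each vertex $v\in W$ keeps at least $g(v)$ colors, and we shorten its list to exactly this size.

Let $D=8k^2$ and $V_i=\{v\in W:h(v)=r-i\}$ for $1\le i\le r$. Both $r$ and $\log D$ are at most $2\log k+3\le5\log k$, and hence
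$g(v)\ge s-1\ge C_1r\log D$ for all $v\in W$. Lemma~\ref{lemma-layers} colors $G[W]$ from the shortened lists, which completes an $L$-coloring of $G$.
\end{proof}

\section{Critical graphs}\label{sec-crit}

A critical graph with few edges could still contain dense subgraphs, so Theorem~\ref{thm-mainsim} does not apply to it directly.
We color the dense part first and apply Theorem~\ref{thm-main} to the rest. The argument works equally for correspondence assignments.

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
Let $C=C_0$ and $\rho(X)=(k-C\log^2k)|X|-e(X)$. Suppose that the inequality of the theorem fails. Since $e(V(S))\ge|E(S)|$, we then have $\rho(V(G))>\rho(V(S))$.
Choose a set $X\supseteq V(S)$ with $\rho(X)$ minimum; note that $X\ne V(G)$. For every $Y\subseteq V(G)\setminus X$, the inequality $\rho(X\cup Y)\ge\rho(X)$ says that
$$e(Y)\le\sum_{v\in Y}\bigl(k-|N(v)\cap X|-C\log^2k\bigr).$$
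Given any coloring of $G[X]$, each vertex $v\notin X$ has at least $k-|N(v)\cap X|$ available colors. By Theorem~\ref{thm-main}, the coloring extends to $G$.
Hence every coloring of $S$ that extends to the proper subgraph $G[X]$ also extends to $G$, and $G$ is not $S$-critical.
\end{proof}

\begin{corollary}\label{cor-lin}
Let $G$, $S$, $k$ and $C$ be as in Theorem~\ref{thm-crit}. If $|E(G)|\le(k-C\log^2k-1)|V(G)|$, then $|V(G)|\le k|V(S)|$.
\end{corollary}
\begin{proof}
With $\kappa=k-C\log^2k$, we have $(\kappa-1)|V(G)|\ge|E(G)|\ge\kappa(|V(G)|-|V(S)|)$. Thus $|V(G)|\le\kappa|V(S)|$.
\end{proof}

\section{Graphs of large girth}\label{sec-girth}

In this section we prove Theorem~\ref{thm-girth}. For part (a), we count an analogue of Kempe chains, as in the lower bound on the number of edges of uniquely colorable graphs~\cite{Xu}.
The order in which the chains are removed resembles the whitening procedure for colorings of random graphs~\cite{Par}.

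\begin{proof}[Proof of Theorem~\ref{thm-girth}(a)]
We may assume that $\varepsilon\le1$ and that all the matchings are perfect. As before, $c^u$ is the color of $L(u)$ that conflicts with $c$.
Let $m=4(k-1)/\varepsilon$, choose $r\ge1$ with $(1-1/m)^r\le\delta$, and suppose that the girth of $G$ is greater than $2rm+1$.

Select a color $\varphi(v)\in L(v)$ for each vertex $v$ so that the number of {\em violated} edges, those whose ends have conflicting colors, is minimum.
The $k-1$ other colors of $L(v)$ are the {\em options} of $v$. Each edge $uv$ that is not violated defines a {\em link} between the options $\varphi(v)^u$ and $\varphi(u)^v$.
For $X\subseteq V(G)$, let $\Gamma(X)$ be the graph formed by the options of the vertices of $X$ and by the links of the edges of $G[X]$.
It has $(k-1)|X|$ vertices and at most $(k-1-\varepsilon/2)|X|$ edges, and so at least $\varepsilon|X|/2$ components.
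A component is {\em small} if it has at most $m$ vertices. At most $\varepsilon|X|/4$ components are not small.
Thus at least $\varepsilon|X|/4$ are small, and at least $|X|/m$ vertices of $X$ have an option in a small component.

Let $X_0=V(G)$, and obtain $X_{i+1}$ from $X_i$ by removing all vertices with an option in a small component of $\Gamma(X_i)$. We say that these vertices have {\em rank} $i$.
Then $|X_r|\le\delta|V(G)|$, and it suffices to show that no vertex outside $X_r$ is incident with a violated edge.

For each vertex $v$ of rank $i<r$, fix a small component $K_v$ of $\Gamma(X_i)$ that contains an option of $v$.
Distinct links come from distinct edges, so a path in $K_v$ corresponds to a non-backtracking walk in $G$.
Because of the girth, $K_v$ contains at most one option of each vertex, and it corresponds to an induced subtree $T_v$ of $G$. All vertices of $T_v$ have rank $i$.
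To {\em switch} $T_v$ means to give its vertices their options in $K_v$. A {\em blocker} of $T_v$ is a vertex $w\notin V(T_v)$ such that $\varphi(w)$ conflicts with the new color of some vertex $u$ of $T_v$.
In this case the link of the edge $uw$ has an end in $K_v$ but does not belong to $K_v$. Hence $w\notin X_i$, that is, $w$ has rank less than $i$.

Suppose that $v\notin X_r$ is incident with a violated edge. Switch $T_v$, then switch $T_w$ for each blocker $w$ of $T_v$, and continue recursively.
The ranks decrease, so this takes place within distance $rm$ from $v$, where $G$ induces a tree. With $u$ and $w$ as above, $u$ has higher rank than $w$, so it is neither a vertex nor a blocker of $T_w$.
The recursion therefore always moves away from $v$. The switched trees are pairwise disjoint, and the only edges between them are the edges $uw$ that lead to blockers.

Consider an edge $xy$ whose ends were both recolored. It lies in a switched tree or leads to a blocker. In both cases one end, say $x$, has the new color $\varphi(y)^x$, while $y$ no longer has the color $\varphi(y)$.
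So $xy$ is not violated. An edge with exactly one recolored end is not violated either, as otherwise its other end would be a blocker and would have been recolored.
Thus the number of violated edges decreased, contrary to the choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-girth}(b)]
Fix an integer $\ell\ge\max(2,2/\varepsilon)$, let $b=(k-2)\ell+2$, and let $A$ be an integer that is large in terms of $k$ and $\ell$.
There are bipartite graphs of arbitrarily large girth with parts $H$ and $P$, whose vertices have degrees $A$ and $b$, respectively~\cite{FLSUW}.
Form $G$ by replacing each vertex of $P$ by a path on $\ell$ vertices, and distributing its $b$ edges so that the two ends of the path get $k-1$ of them and the other vertices $k-2$.
This does not decrease the girth. Consider a subpath with $j$ vertices of one of these paths. It has at most $(k-1)j$ edges inside it or going to $H$,
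unless it is the whole path, which has $(k-1)\ell+1$. Hence $\mad(G)\le2(k-1)+2/\ell$.

Take lists of size $k$, and for each edge an independent uniformly random perfect matching. Given a coloring of the $b$ neighbors of a path in $H$,
the coloring fails to extend to the path with a probability $\pi$ that depends only on $k$ and $\ell$. We have $\pi>0$, since the matchings can force the colors along the path one by one and leave no color for its last vertex.

Fix a partial coloring of $H$ that omits at most $|H|/(2b)$ vertices. As $A|H|=b|P|$, at least $|P|/2$ paths have all their neighbors in $H$ colored, and these paths fail independently.
By the Chernoff bound, fewer than $\pi|P|/4$ of them fail with probability at most $\exp(-\pi A|H|/(16b))$. For large $A$, this is less than $(k+1)^{-|H|}$.
So the matchings can be chosen so that at least $\pi|P|/4$ paths fail for each such partial coloring of $H$.
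Then every partial coloring of $G$ omits at least $\min(|H|/(2b),\pi|P|/4)$ vertices. The ratio of this number to $|V(G)|=|H|+\ell|P|$ is positive and depends only on $k$, $\ell$ and $A$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm-lower} and~\ref{thm-mainsim} place the largest choosability of a triangle-free graph with $\mad(G)\le2d$ between $d+2$ and $d+O(\log^2d)$.
We expect the answer to be $d+O(1)$, but we have not proved this. One logarithm in our bound is the number of layers in Lemma~\ref{lemma-struct}, and the other one is
the price of using the Local Lemma in each layer. The obstacle to removing them is that coloring $G-W$ may leave short lists at vertices whose neighbors still have long ones.

We also do not know whether the deleted vertices in Theorem~\ref{thm-girth}(a) can be avoided. The first case is the most interesting one:
for every $\varepsilon>0$, are all graphs of sufficiently large girth with $\mad(G)\le4-\varepsilon$ $3$-choosable?
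By Theorem~\ref{thm-lower}, the constant $4$ could not be increased.

\end{document}
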